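\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title[Weakened specification without intrinsic ergodicity]
{On the failure of intrinsic ergodicity under weakened specification: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subshift with specification has only one measure of maximal entropy. Pavlov
showed that this fails for almost weak specification with any gap function of
at least logarithmic growth, and for almost specification with mistake function
$g(n)=4$.

We give short proofs of both results, without estimating the number of words in
either subshift. The idea is to write the sign and length of each run of letters
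into the space that follows it. After this recoding, the future determines which
of three alphabets contains the present symbol, and the required entropy bound
is immediate.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Every subshift carries an invariant measure whose entropy equals the topological
entropy. Such a measure is a \textbf{measure of maximal entropy}, and the subshift
is \textbf{intrinsically ergodic} if it has just one. By a theorem of Bowen
(\cite{bowen}), the specification property is sufficient for this. Climenhaga and
Thompson (\cite{CT}, p.~798) raised the question of whether weaker forms of
specification are sufficient too. Two such forms are \textbf{almost weak
specification}, in which the gap needed after a word may grow with its length,
and \textbf{almost specification}, in which words are joined without gaps but a
few of their letters may be altered.

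The main result of Pavlov's paper \cite{pavlov} is a negative answer for both
properties, in the following quantitative form (Theorems 1.1 and 1.2 there). Our
purpose is to give a simpler proof.

\begin{theorem}\label{gapthm}
Let $f$ be positive and nondecreasing, with
$\liminf_{n\to\infty} f(n)/\ln n>0$. Then some subshift has almost weak
specification with gap function $f$ and has exactly two ergodic measures of
maximal entropy. Their supports are disjoint.
\end{theorem}

\begin{theorem}\label{mistakethm}
Some subshift has almost specification with mistake function $g(n)=4$ and has
exactly two ergodic measures of maximal entropy. Their supports are disjoint.
\end{theorem}

The word ``exactly'' in Theorem~\ref{mistakethm} is a small addition to the
statement in \cite{pavlov}. There is little room for improvement otherwise: the
measure of maximal entropy is unique if $\liminf f(n)/\ln n=0$
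(\cite{pavlovunique}) or if $g(n)=1$ (\cite{CP}). These uniqueness results
strengthen the partial converses in \cite{pavlov}, and we neither use nor reprove
them.

Our subshifts are variants of Pavlov's, the first of which is related to an
example of Haydn (\cite{haydn}). Each contains two disjoint full shifts on $N$
letters, and the difficulty is to show that every ergodic measure living
elsewhere has entropy below $\ln N$. For Theorem~\ref{gapthm}, the 2014 version of
\cite{pavlov} does this by an induction on gap lengths, with a replacement argument
at each step, and then passes to higher-power shifts. Kwietniak, Oprocha, and Rams
(\cite{KOR}), who answered the question independently, compute the topological
entropy of their examples from a renewal recursion; this gives at least two
measures. The shortest earlier route to ``exactly two'' that we know is Pavlov's
later generating function criterion for coded subshifts (\cite{pavlovcoded},
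Theorem 1.1). Its proof sums over decompositions of a word into code words, bounds
the incomplete code words at the two ends, and compares the result with the number
of words typical for a measure.

We replace these estimates by one observation, Lemma~\ref{key}: if each run is
followed by its own signed length, then someone reading from right to left always
knows what kind of symbol comes next. Only textbook properties of entropy are
assumed.

Section~\ref{defs} contains the definitions and Lemma~\ref{key}.
Theorem~\ref{gapthm} is proved in Section~\ref{AWS}, and Theorem~\ref{mistakethm}
in Section~\ref{AS}.

\begin{remark}
Making a word self-delimiting by attaching its length is a classical device of
information theory (see \cite{elias}), and storing data in spare coordinates is
familiar from symbolic embedding theorems (see \cite{krieger}). The verifications
of the two specification properties follow \cite{pavlov}, as does the use of a
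pair of Hamming codes. What we contribute is the entropy argument.
\end{remark}

\section{Definitions and preliminaries}\label{defs}

\begin{definition}
A \textbf{subshift} over a finite alphabet $A$ is a closed set $X\subset A^{\zz}$
invariant under the shift. Equivalently, it is the set of sequences avoiding some
list of forbidden words. Its \textbf{language} $\LL(X)$ consists of the finite
words occurring in its points, and $|w|$ is the length of a word $w$.
\end{definition}

\begin{definition}
A subshift $X$ has \textbf{almost weak specification with gap function $f$} if,
given $w^{(1)},\ldots,w^{(k)}\in\LL(X)$ and integers $n_i\ge f(|w^{(i)}|)$ for
$1\le i<k$, one can find words $v^{(i)}$ of length $n_i$ with
$w^{(1)}v^{(1)}w^{(2)}\cdots v^{(k-1)}w^{(k)}\in\LL(X)$.
\end{definition}

\begin{definition}
A subshift $X$ has \textbf{almost specification with mistake function $g$} if,
given $w^{(1)},\ldots,w^{(k)}\in\LL(X)$, one can turn $w^{(1)}\cdots w^{(k)}$ into
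a word of $\LL(X)$ by changing at most $g(|w^{(i)}|)$ letters of each $w^{(i)}$.
\end{definition}

By convention, gap and mistake functions are also positive, nondecreasing, and
$o(n)$. Of these conditions our proofs use only positivity.

A measure always means a shift-invariant Borel probability measure, and $h$
denotes entropy. We use the following standard facts (\cite{walters}, Chapters 4
and 8).

\begin{itemize}
\item[(E1)] Isomorphic measure-preserving systems have the same entropy.
\item[(E2)] For a measure $\nu$ on sequences $y$ over a finite alphabet,
$h(\nu)=H_\nu(y_0\mid y_1,y_2,\ldots)$, the mean entropy of the conditional
distribution of $y_0$ given the future. A distribution on $k$ symbols has entropy
at most $\ln k$.
\item[(E3)] The topological entropy of a subshift is the supremum of the entropies
of its ergodic measures. For the full shift on $N$ letters it is $\ln N$, and
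only the uniform Bernoulli measure attains it.
\end{itemize}

Given $N$, put $P=\{1,\ldots,N\}$ and $-P=\{-1,\ldots,-N\}$. A \textbf{run} in a
sequence is a maximal block of letters from $P$, or a maximal block of letters
from $-P$. Both of our subshifts $X$ will contain the disjoint full shifts
$P^{\zz}$ and $(-P)^{\zz}$, and we will show that
\begin{equation}\label{goal}
h(\mu)<\ln N\quad\text{for every ergodic $\mu$ on $X$ with }
\mu\big(P^{\zz}\cup(-P)^{\zz}\big)=0.
\end{equation}
Any other ergodic measure is carried by one of the two full shifts. So
(\ref{goal}) and (E3) imply that $h(X)=\ln N$, and that the ergodic measures of
maximal entropy are exactly the uniform Bernoulli measures on $P^{\zz}$ and
$(-P)^{\zz}$.

\begin{definition}
Fix a base $b\ge2$. Let $D$ be a set of $3b$ new symbols: an \textbf{unsigned
digit} $\mathtt{d}$ and two \textbf{signed digits} $\mathtt{d}^+,\mathtt{d}^-$ for
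each $0\le d<b$. A \textbf{numeral} is a signed digit followed by zero or more
unsigned digits. Its \textbf{sign} is that of its first digit, and its
\textbf{value} is the nonnegative integer that its digits represent in base $b$,
leading zeros being allowed.

A \textbf{labeled run} is a word of $P^j$ followed by a numeral of sign $+$ and
value $j$, or a word of $(-P)^j$ followed by a numeral of sign $-$ and value $j$.
Here $j\ge0$ is arbitrary.
\end{definition}

\begin{lemma}\label{key}
Let $N>3b$, and let $\nu$ be a measure on $(P\cup-P\cup D)^{\zz}$ for which almost
every $y$ is a bi-infinite concatenation of labeled runs. Then $h(\nu)<\ln N$.
\end{lemma}

\begin{proof}
We claim that $y_1y_2\ldots$ determines which of $P$, $-P$, $D$ contains $y_0$.
Let $t\ge1$ be least such that $y_t$ is a signed digit. The numeral starting at
$t$ can be read from $y_1y_2\ldots$, since it continues for as long as unsigned
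digits follow. Let $j$ be its value, so that the letters it labels occupy the
positions in $[t-j,t)$.
\begin{itemize}
\item If $t-j\le0$, then $y_0$ is one of these letters, and it lies in $P$ or $-P$
according to the sign of $y_t$.
\item If $t-j>0$, then the previous numeral ends at $t-j-1\ge0$. By minimality of
$t$, it starts at a position $\le0$. Hence $y_0\in D$.
\end{itemize}
This proves the claim. Almost every $y$ contains a digit, so $p=\nu(y_0\in D)$ is
positive by invariance. By (E2),
\[
h(\nu)=H_\nu(y_0\mid y_1,y_2,\ldots)\le(1-p)\ln N+p\ln(3b)<\ln N.\qedhere
\]
\end{proof}

\section{Almost weak specification}\label{AWS}

\begin{proof}[Proof of Theorem~\ref{gapthm}]
The hypotheses make $(\ln n)/f(n)$ bounded, so there is an integer $b\ge2$ with
$n<b^{f(n)}$ for all $n\ge1$. Put $N=3b+1$. Let $X$ be the subshift over
$\{-N,\ldots,N\}$ obtained by forbidding
\begin{itemize}
\item two adjacent nonzero letters of opposite signs, and
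\item the words $u0^mc$ with $m\ge1$ and $|u|\ge b^m$, where $u$ is a word of
nonzero letters and $c$ is a nonzero letter.
\end{itemize}
In other words, the gap after a run must have room for the length of that run in
base $b$. Clearly $X$ contains $P^{\zz}$ and $(-P)^{\zz}$.

We first check almost weak specification. Given $w^{(i)}\in\LL(X)$ and integers
$n_i\ge f(|w^{(i)}|)>0$, consider the sequence
\[
\ldots000\,w^{(1)}0^{n_1}w^{(2)}\cdots0^{n_{k-1}}w^{(k)}\,000\ldots.
\]
It has no adjacent letters of opposite signs. Suppose that it contains $u0^mc$,
with $m\ge1$ and with $c$ and the letters of $u$ nonzero. Then $u$ lies inside a
single $w^{(i)}$. If $c$ lies in the same $w^{(i)}$, then $u0^mc\in\LL(X)$.
Otherwise $m\ge n_i$, and $|u|\le|w^{(i)}|<b^{n_i}\le b^m$. So no forbidden word
occurs, and the sequence belongs to $X$.

It remains to prove (\ref{goal}). Let $\mu$ be as there. A point of $X$ without
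zeros lies in $P^{\zz}\cup(-P)^{\zz}$, so $\mu(x_0=0)>0$. If $\mu(x_0=0)=1$, then
$h(\mu)=0$. Otherwise, by ergodicity, almost every $x$ has infinitely many zeros
and infinitely many nonzero letters in both directions. It is then, in a unique
way, a concatenation of words $u0^m$ in which $u$ is a run, $m\ge1$, and
$|u|<b^m$. Overwrite each of these gaps $0^m$ with the $m$-digit numeral having the
sign of $u$ and the value $|u|$. For instance, if $b=10$,
\[
\begin{array}{cccccccccc}
\ldots&7&2&9&0&0&-4&-1&0&\ldots
\end{array}
\]
becomes
\[
\begin{array}{cccccccccc}
\ldots&7&2&9&\mathtt{0}^+&\mathtt{3}&-4&-1&\mathtt{2}^-&\ldots.
\end{array}
\]
This map is measurable, commutes with the shift, and is undone by turning every
digit back into $0$. It is therefore an isomorphism from $\mu$ to a measure $\nu$
carried by concatenations of labeled runs. By (E1) and Lemma~\ref{key},
$h(\mu)=h(\nu)<\ln N$.
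\end{proof}

\begin{remark}
The sum of $N^{-|w|}$ over all labeled runs $w$ is $\sum_{m\ge1}2(b/N)^m$, which is
less than $1$ precisely when $N>3b$. Thus, for this set of code words,
Lemma~\ref{key} reaches the same threshold as the generating function criterion of
\cite{pavlovcoded}.
\end{remark}

\section{Almost specification}\label{AS}

The second example has no gaps in which to write numerals. Instead its runs belong
to a covering code, and compressing them frees the space we need. The code is a
product of two Hamming codes (\cite{hamming}), taken over the field with four
elements. In this section $N=16$ and $b=5$, so again $N>3b$.

\begin{lemma}\label{code}
For each $n\ge1$ there are an integer $m=m(n)$ with $1\le m\le n<5^m$ and a set
$C_n\subset P^n$ of size $N^{n-m}$, such that every word of $P^n$ can be moved into
$C_n$ by changing at most two letters.
\end{lemma}

\begin{proof}
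Let $F$ be the field with four elements. The space $F^m$ has
$\ell_m=1+4+\cdots+4^{m-1}$ lines through the origin. Choose $m\ge1$ with
$\ell_m\le n<\ell_{m+1}$. Since $m\le\ell_m$ and $\ell_{m+1}\le(1+4)^m$, we have
$m\le n<5^m$.

Choose $v_1,\ldots,v_n\in F^m$ so that each of these lines is spanned by some
$v_i$, and define $s:F^n\to F^m$ by $s(w)=\sum_iw_iv_i$. Every vector of $F^m$ has
the form $cv_i$, so $s$ is onto and its kernel $K$ has $4^{n-m}$ elements. If
$s(w)=cv_i$, then subtracting $c$ from $w_i$ moves $w$ into $K$. Now identify $P$
with $F\times F$, hence $P^n$ with $F^n\times F^n$, and take $C_n=K\times K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mistakethm}]
Write $-w$ for the word obtained by negating each letter of $w$. Let $X$ be the set
of sequences over $P\cup-P$ in which, for every finite $n$, each run of length $n$
belongs to $C_n$ or $-C_n$. A violation is visible in a finite word, namely the
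run together with its two neighboring letters, so $X$ is a subshift. It contains
$P^{\zz}$ and $(-P)^{\zz}$.

We first check almost specification. Given $w^{(1)},\ldots,w^{(k)}\in\LL(X)$,
extend their concatenation to a bi-infinite sequence by repeating its first and
last letters. By Lemma~\ref{code}, each finite run that breaks the rule can be
repaired by changing at most two of its letters. No sign changes, so the runs keep
their positions and the result is a point of $X$. A run that meets $w^{(i)}$ but
contains neither its first nor its last letter lies inside $w^{(i)}$ along with
both neighbors, and so needed no repair. Hence $w^{(i)}$ meets at most two
repaired runs, and at most four of its letters were changed.

It remains to prove (\ref{goal}). For $\mu$ as there, both signs have positive
probability, so by ergodicity all runs of almost every $x$ are finite. For each
$n$, put $m=m(n)$ and fix a bijection $\phi_n:C_n\to P^{n-m}$. Overwrite each run
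$\pm w$ of $x$, where $w\in C_n$, with $\pm\phi_n(w)$ followed by the $m$-digit
numeral of sign $\pm$ and value $n-m$. This numeral exists because $0\le n-m<5^m$,
and the word written is a labeled run of the same length $n$.

This map is measurable and commutes with the shift. To undo it, cut the image after
each numeral; each piece displays $n$, the sign, and $\phi_n(w)$, which determine
the original run. So $\mu$ is isomorphic to a measure carried by concatenations of
labeled runs, and $h(\mu)<\ln N$ by (E1) and Lemma~\ref{key}.
\end{proof}

\end{document}
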